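\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cop}{\operatorname{cop}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title[On embeddings into (simple) Hopf algebras]{On embeddings into (simple) Hopf algebras generated by a simple coalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

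\begin{abstract}
We prove that every finite dimensional Hopf algebra over an algebraically closed field of characteristic zero embeds in a finite dimensional Hopf algebra $H$ with three properties: $H$ has no proper nontrivial normal Hopf subalgebra, $H$ is generated by one simple subcoalgebra, and $H^*$ is generated by its coradical. The assignment can be made finite-to-one on isomorphism classes, with polynomial growth of the dimension. Thus the classification of Hopf coradicals already contains that of all finite dimensional Hopf algebras. An embedding in a Hopf algebra generated by its coradical is also obtained over any field, and for a class of co-Frobenius Hopf algebras.
\end{abstract}

\maketitle

\section*{Introduction}

A finite dimensional Hopf algebra $H$ can be broken into smaller pieces in three general ways. A normal Hopf subalgebra presents $H$ as an extension. The standard filtration of Andruskiewitsch and Cuadra \cite{AC} presents $H$ as a deformation of a bosonization over its Hopf coradical $H_{[0]}$, the subalgebra generated by the coradical. Dually, one may filter $H$ by the powers of its largest nilpotent Hopf ideal \cite[Remark 1.4]{AC}. The reach of these methods depends on how special the Hopf algebras are on which they give nothing.

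Accordingly, the program in \cite{AC} starts by asking for the Hopf algebras generated by a cosemisimple coalgebra, and in particular for the quotients of certain universal Hopf algebras $\mathcal H(F,1)$ generated by a simple one. The model is a theorem of \c{S}tefan \cite[Theorem 1.5]{St}, which relates those generated by an antipode-stable simple coalgebra of dimension $4$ to quantum $SL_2$. Hopf coradicals have received attention recently: Xiong and Hu \cite{XH} give criteria for duals of liftings to be generated by their coradicals, and Jia and Zhang \cite{JZ} reduce the affineness of a noetherian Hopf algebra to that of its Hopf coradical.

We show that, in finite dimension, the Hopf algebras left over by the three methods contain all the others. In Section \ref{sec:generated} we embed any Hopf algebra of dimension $n$ in one of dimension $2n^4$ generated by a simple subcoalgebra, Theorem \ref{th:first}. The construction works over any field and applies to some infinite dimensional co-Frobenius Hopf algebras too.

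Section \ref{sec:simple} contains the main result, Theorem \ref{th:main}, a counterpart of the fact that every finite group embeds in a finite simple group. In characteristic zero, every finite dimensional Hopf algebra embeds in a \emph{simple} one, generated by a simple subcoalgebra and with no nonzero nilpotent Hopf ideal. The larger Hopf algebra can be chosen to determine the smaller one up to finitely many possibilities, Corollary \ref{cor:finite}. It follows that Kaplansky's tenth conjecture fails even among these simple Hopf algebras, Corollary \ref{cor:tenth}, and that problems such as the finite generation of cohomology reduce to them, Remark \ref{rem:reduction}.

The proofs use twists of wreath products, and several ingredients are known. The twist of Lemma \ref{lem:twist} goes back to Reshetikhin and Semenov-Tian-Shansky \cite{RS}, and its relation with the Heisenberg double to Lu \cite{Lu}. Simple subcoalgebras attached to double cosets appear, for twisted group algebras, in the work of Movshev \cite{Mov} and Etingof and Gelaki \cite{EG}. Twisting was used to produce simple Hopf algebras by Nikshych \cite{Ni}, and to destroy normality by Galindo and Natale \cite{GN}; their examples are semisimple. The comodule category in Theorem \ref{th:first}(ii) has the shape of the Tambara--Yamagami categories \cite{TY} and of their nonsemisimple versions, due to Davydov and Runkel \cite{DR}.

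Our results measure the size of the classification problem; they do not solve it. We also fall short of treating all co-Frobenius Hopf algebras, see Question \ref{q:cofrob}.

\subsection*{Conventions and notations}
We work over a field $\ku$ and follow \cite{Mon}. The antipode is denoted by $\Ss$, the coradical of $H$ by $H_0$, the kernel of the counit by $H^+$, and the injective hull of the trivial comodule by $E_H(\ku)$. A \emph{comatrix coalgebra} is the dual of a full matrix algebra over $\ku$; tensor products of comatrix coalgebras are again of this kind. A Hopf algebra is \emph{simple} if its only normal Hopf subalgebras are $\ku$ and itself.

Let $B$ be a finite dimensional Hopf algebra. Its subbialgebras and quotient bialgebras are Hopf algebras. We use the following consequences of the Nichols--Zoeller theorem, see \cite[\S\S 3.1, 3.3, 3.4]{Mon} and \cite{Sch}.
\begin{enumerate}
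\item[(F1)] A Hopf subalgebra $L$ is normal if and only if $BL^+=L^+B$. In that case $L=B^{\co q}$, where $q:B\to B/BL^+$ is the projection.
\item[(F2)] If $q:B\to Q$ is a Hopf algebra map, then $\dim B=\dim B^{\co q}\cdot\dim q(B)$.
\end{enumerate}

\section{Hopf algebras generated by a simple coalgebra}\label{sec:generated}

The following criterion will be applied both to the Hopf algebras that we construct and to their duals.

\begin{lemma}\label{lem:injective}
If a Hopf algebra $H$ has a simple injective comodule $X$, then $H$ is co-Frobenius and $H=H_{[0]}$.
\end{lemma}

\pf
The existence of a nonzero finite dimensional injective comodule makes $H$ co-Frobenius \cite[Theorem 2.1]{AC}. By Radford's results \cite[Propositions 2 and 4]{R}, $\Ss$ is then bijective and $H=H_0E_H(\ku)$. The comodule $X\otimes X^*$ is injective and contains $\ku$, so it contains a copy of $E_H(\ku)$. Its matrix coefficients lie in $H_0H_0$. Hence $E_H(\ku)\subseteq H_{[0]}$.
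\epf

\subsection{Twists}
A \emph{twist} for a Hopf algebra $W$ is an invertible $J\in W\otimes W$ such that
\[
(J\otimes1)(\Delta\otimes\id)(J)=(1\otimes J)(\id\otimes\Delta)(J),\qquad
(\varepsilon\otimes\id)(J)=(\id\otimes\varepsilon)(J)=1 .
\]
It gives three coalgebra structures on the vector space $W$:
\[
W^J:\ x\mapsto J\Delta(x)J^{-1},\qquad {}_JW:\ x\mapsto J\Delta(x),\qquad W_J:\ x\mapsto\Delta(x)J^{-1}.
\]
With the original product, $W^J$ is a Hopf algebra. Its antipode is $x\mapsto U\Ss(x)U^{-1}$, where $U=J^{(1)}\Ss(J^{(2)})$, and
\begin{equation}\label{eq:U}
\Delta(U)=J^{-1}(U\otimes U)(\Ss\otimes\Ss)(J_{21}^{-1}),
\end{equation}
see \cite[Theorem 2.3.4 and its proof]{Maj}. Clearly $W$ and $W^J$ have the same Hopf ideals, and a twist for a Hopf subalgebra of $W$ is a twist for $W$.

For a finite dimensional Hopf algebra $B$ we write $B'=B^{*\cop}$. Let $(e_i)$ and $(e^i)$ be dual bases of $B$ and $B'$. We regard $B'$ and $B$ as commuting Hopf subalgebras of $N=B'\otimes B$.

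\begin{lemma}\label{lem:twist}
The element $J=\sum_i e^i\otimes e_i\in N\otimes N$ is a twist, and both ${}_JN$ and $N_J$ are comatrix coalgebras.
\end{lemma}

\pf
The inverse of $J$ is $\sum_i e^i\otimes\Ss(e_i)$, and the counit conditions are clear. We have
\begin{align*}
(J\otimes1)(\Delta\otimes\id)(J)&=\sum_{i,j,l}e^ie^j\otimes e_ie^l\otimes e_le_j,\\
(1\otimes J)(\id\otimes\Delta)(J)&=\sum_{i,j,l}e^ie^j\otimes e^le_i\otimes e_le_j .
\end{align*}
These agree because $e_i$ and $e^l$ commute in $N$.

Identify $N^*$ with $B\otimes B^*$. The product dual to the comultiplication of ${}_JN$ is
\[
(x\otimes\varphi)(y\otimes\psi)=yx_{(2)}\otimes\varphi\,(\psi\leftharpoonup x_{(1)}),
\qquad\text{where }(\psi\leftharpoonup x)(h)=\psi(xh).
\]
This is the Heisenberg double $B'\#(B')^*$, which is isomorphic to $\End(B')$ by \cite[Corollary 9.4.3]{Mon}. Finally, put $\theta(x)=\Ss(x)U^{-1}$ for $x\in N$. By \eqref{eq:U},
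\[
\Delta(\theta(x))J^{-1}=(\theta\otimes\theta)\bigl(J_{21}\Delta^{\cop}(x)\bigr).
\]
So $\theta$ is an anti-isomorphism of coalgebras from ${}_JN$ to $N_J$.
\epf

We call $J$ the \emph{canonical twist} of $B$.

\subsection{The first embedding}

\begin{theorem}\label{th:first}
Let $K$ be a Hopf algebra such that $E_K(\ku)$ is contained in a finite dimensional Hopf subalgebra.
\begin{enumerate}
\item[(i)] $K$ is a Hopf subalgebra of a co-Frobenius Hopf algebra $H$ with $H=H_{[0]}$.
\item[(ii)] If $\dim K=n<\infty$, then one can take $\dim H=2n^4$ and $H=C\oplus CC$, where $C$ is an $\Ss$-stable comatrix subcoalgebra.
\end{enumerate}
\end{theorem}

\pf
Let $B\supseteq E_K(\ku)$ be a finite dimensional Hopf subalgebra, with $B=K$ in case (ii). Put
\[
N=B'\otimes B\ \subseteq\ T=B'\otimes K,\qquad W=(T\otimes T)\rtimes\ku\langle s\rangle,
\]
where $s$ is a group-like element of order two that exchanges the two copies of $T$. Let $J_1$ and $J_2$ be the canonical twist of $B$, placed in the first and in the second copy. Define $H=W^{J_1}$. The second copy of $T$ keeps its comultiplication, so $K$ is a Hopf subalgebra of $H$.

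Since $(s\otimes s)J_1=J_2(s\otimes s)$, for $z\in T\otimes T$ we have
\begin{equation}\label{eq:odd}
\Delta_H(zs)=J_1\Delta(z)J_2^{-1}(s\otimes s).
\end{equation}
Therefore $C=(N\otimes N)s$ is a subcoalgebra of $H$ isomorphic to ${}_JN\otimes N_J$. By Lemma \ref{lem:twist} it is a comatrix coalgebra. It is stable under the antipode of $H$ because $U\in N\otimes1$. Moreover $CC=N\otimes N$. This proves (ii).

For (i), we claim that $K=B\oplus B^c$, where $B^c$ is a subcoalgebra and a $B$-subbimodule. Note that $K$ is co-Frobenius, so its antipode is bijective. If $X$ is a simple $B$-comodule, then $X\otimes E_K(\ku)$ is a $B$-comodule which contains $X$ and is injective over $K$. Hence a $K$-comodule whose socle is a $B$-comodule is itself a $B$-comodule. In particular, $\Ext^1(Y,X)=0$ for every simple $K$-comodule $Y$ that is not a $B$-comodule. Taking duals, also $\Ext^1(X,Y)=0$.

Thus every $K$-comodule splits naturally as the sum of a $B$-comodule and a comodule with no composition factor over $B$. For $K$ itself this gives a decomposition $K=B\oplus B^c$ into subcoalgebras. Let $V$ and $M$ be finite dimensional comodules over $B$ and $B^c$ respectively. By the duality adjunctions, $\Hom(X,V\otimes M)=\Hom(X,M\otimes V)=0$ for every simple $B$-comodule $X$. So $V\otimes M$ and $M\otimes V$ are $B^c$-comodules, which proves the claim.

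Consequently, $(N\otimes N)\oplus C$ has a complement in $W$ that is a subcoalgebra and an $(N\otimes N)$-subbimodule. This complement is still a subcoalgebra after twisting by $J_1$. Hence $C$ is a direct summand of the coalgebra $H$, and its simple comodule is injective over $H$. Now apply Lemma \ref{lem:injective}.
\epf

\begin{remark}
In the notation of \cite[\S1.1]{AC}, a Hopf algebra with bijective antipode that is generated by an $\Ss$-stable comatrix subcoalgebra of dimension $d^2>1$ is a quotient of $\mathcal H(F,1)$ for some $F\in GL_d(\ku)$. This follows from the Skolem--Noether theorem. So every finite dimensional Hopf algebra embeds in a finite dimensional quotient of some $\mathcal H(F,1)$.
\end{remark}

\section{Simple Hopf algebras}\label{sec:simple}

In this section $\ku$ is algebraically closed of characteristic zero, and all Hopf algebras and modules are finite dimensional. Recall that a commutative Hopf algebra is then the algebra of functions on a finite group; in particular it is cosemisimple.

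The Hopf algebra of Theorem \ref{th:first}(ii) has a normal Hopf subalgebra of index two, and we have no control on its nilpotent Hopf ideals. Both defects can be removed.

\begin{theorem}\label{th:main}
Every Hopf algebra $K$ of dimension $n$ is a Hopf subalgebra of a Hopf algebra $H$ such that:
\begin{enumerate}
\item[(i)] $H$ is generated, as an algebra, by an $\Ss$-stable simple subcoalgebra.
\item[(ii)] $H^*$ is generated by its coradical; equivalently, $H$ has no nonzero nilpotent Hopf ideal.
\item[(iii)] $H$ is simple.
\item[(iv)] $\dim H\le \frac{8!}{2}\,(4n^4)^8$, and $H$ is semisimple if $K$ is.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{A quotient of a tensor power of the double}
Let $B=K\rtimes\ku\langle\Ss^2\rangle$. By Radford's formula for $\Ss^4$ \cite{R2} and the Nichols--Zoeller theorem, the order of $\Ss^2$ divides $2n$. So $\dim B\le2n^2$. Let $D$ be the Drinfeld double of $B$. It contains $B$ and $B'$ as Hopf subalgebras, $D=B'B$, and the element $R=\sum_ie_i\otimes e^i$ satisfies
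\begin{equation}\label{eq:R}
R\Delta(x)R^{-1}=\Delta^{\cop}(x),\qquad x\in D .
\end{equation}

The square of the antipode of $B$ is conjugation by a group-like element. Hence the category of $B$-modules is pivotal, and its center, the category of $D$-modules, is pivotal and factorizable. Gainutdinov and Runkel proved that a factorizable pivotal finite tensor category in characteristic zero has a simple projective object \cite[Theorem 1.2]{GR}, see also \cite[\S3]{EGNO}. We fix a simple projective $D$-module $\mathrm{St}$.

Let $G$ be the alternating group on $\{1,\dots,8\}$. It acts on $D^{\otimes8}$ by permuting the factors. For a $D$-module $M$ and $i\ne j$, let $M_{ij}$ be the $D^{\otimes8}$-module with $M$ in position $i$, $M^*$ in position $j$, and $\ku$ elsewhere. Here $M^*$ is the dual for which the evaluation $M^*\otimes M\to\ku$ is $D$-linear.

Let $\mathcal F$ be the family of all finite tensor products, the empty one included, of modules $M_{ij}$ with $M$ indecomposable projective. We define $P$ as the quotient of $D^{\otimes8}$ by the common annihilator of $\mathcal F$. Some finite direct sum $Y$ of members of $\mathcal F$ is a faithful $P$-module, and then $Y\otimes Y$ is faithful over $P\otimes P$. As $\mathcal F$ is closed under tensor products, the annihilator is a biideal. It is also $G$-stable. Thus $P$ is a Hopf algebra on which $G$ acts by Hopf algebra automorphisms.

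For $x\in D$, we denote by $x^{[i]}$ the image in $P$ of $x$ placed in position $i$, and we put $D_i=\{x^{[i]}:x\in D\}$. The $D_i$ are normal Hopf subalgebras of $P$. They commute with each other and generate $P$.

\begin{lemma}\label{lem:P}
With notation as above:
\begin{enumerate}
\item[(i)] The tensor product of any seven factors of $D^{\otimes8}$ maps injectively to $P$.
\item[(ii)] $P$ has a simple projective module.
\item[(iii)] If $L$ is a central Hopf subalgebra of $P$ fixed pointwise by $G$, then $L=\ku$.
\end{enumerate}
\end{lemma}

\pf
(i) Let $j$ be the omitted position, and choose an indecomposable projective $D$-module $M(i)$ for each $i\neq j$. The restriction of $\bigotimes_{i\ne j}M(i)_{ij}\in\mathcal F$ to the seven factors is a nonzero multiple of the external tensor product of the $M(i)$. The sum of these external products, over all choices, is faithful.

(ii) The module $\mathrm{St}_{12}\otimes\mathrm{St}_{34}\otimes\mathrm{St}_{56}\otimes\mathrm{St}_{78}\in\mathcal F$ is simple and projective over $D^{\otimes8}$, hence over $P$.

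(iii) We have $L\cong\ku^\Gamma$ for a finite group $\Gamma$. Its primitive idempotents decompose each $P$-module into submodules indexed by $\Gamma$, and these degrees multiply under tensor products. Let $M$ be an indecomposable projective $D$-module. The endomorphism algebra of $M_{ij}$ is $\End_D(M)\otimes\End_D(M^*)$, which is local. So $M_{ij}$ is homogeneous, say of degree $\gamma$. Since $G$ is doubly transitive and fixes $L$ pointwise, $\gamma$ does not depend on $(i,j)$.

Evaluation in position $2$ is a surjection $M_{12}\otimes M_{23}\to M_{13}$. Hence $\gamma^2=\gamma$, that is, $\gamma=1$. It follows that $L^+$ annihilates every member of $\mathcal F$, so $L^+=0$.
\epf

\subsection{The construction}
Let $W=P\rtimes\ku G$. We twist $W$ twice. Consider the following elements of $G$:
\[
a=(3\,4\,5),\qquad b=(6\,7\,8),\qquad g=(1\,3)(2\,4)(5\,6)(7\,8),
\]
and put $A=\langle a,b\rangle$. Then $gag=(1\,2\,6)$ and $gbg=(5\,8\,7)$, whence
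\begin{equation}\label{eq:group}
A\cap gAg=1,\qquad\langle A,g\rangle=G .
\end{equation}
For the second equality, recall that the alternating groups on two intersecting sets, each with at least three elements, generate the alternating group on their union. Apply this to the supports of $a$, $gbg$, $b$ and $gag$, in that order.

By Lemma \ref{lem:P}(i), $N_{12}=(B')^{[1]}B^{[2]}$ and $N_{34}=(B')^{[3]}B^{[4]}$ are copies of $N=B'\otimes B$, and $N_{12}N_{34}\cong N\otimes N$. Conjugation by $g$ exchanges them. The first twist is the canonical twist of $B$, placed in $N_{12}$:
\[
J=\sum_i (e^i)^{[1]}\otimes(e_i)^{[2]} .
\]
We write $\Delta^J$ for the comultiplication of $W^J$. Since $A$ fixes the positions $1$ and $2$, its elements remain group-like in $W^J$.

Let $\omega$ be a primitive cubic root of unity, and put $p_i=\frac13\sum_j\omega^{-ij}a^j$ and $r_j=\frac13\sum_i\omega^{-ij}b^i$, with indices in $\mathbb Z/3$. The second twist is
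\[
\Phi=\sum_i p_i\otimes b^i=\sum_j a^j\otimes r_j\ \in\ \ku A\otimes\ku A .
\]
This is the canonical twist of $\ku\langle b\rangle$, once its dual is identified with $\ku\langle a\rangle$. We define
\[
H=(W^J)^\Phi .
\]
As an algebra, $H=\bigoplus_{s\in G}Ps$ is $G$-graded.

\begin{proposition}\label{prop:H}
With notation as above:
\begin{enumerate}
\item[(i)] $D$, and hence $K$, embeds in $H$ as a Hopf subalgebra.
\item[(ii)] $C=\ku A\,(N_{12}N_{34}\,g)\,\ku A$ is an $\Ss$-stable simple subcoalgebra that generates $H$.
\item[(iii)] $H^*$ is generated by its coradical.
\end{enumerate}
\end{proposition}

\pf
(i) The algebra map $\iota:D\to P$, $\iota(x)=x_{(2)}^{[1]}x_{(1)}^{[2]}$, is injective by Lemma \ref{lem:P}(i). We have
\[
\Delta(\iota(x))=x_{(3)}^{[1]}x_{(1)}^{[2]}\otimes x_{(4)}^{[1]}x_{(2)}^{[2]} .
\]
Conjugation by $J$ acts as conjugation by $R$ on the two entries $x_{(2)}\otimes x_{(3)}$, and so it exchanges them by \eqref{eq:R}. Thus $\Delta^J\iota=(\iota\otimes\iota)\Delta$. The image of $\iota$ commutes with $A$, so the second twist does not change its comultiplication.

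(ii) As in \eqref{eq:odd}, $C_1=N_{12}N_{34}\,g$ is a subcoalgebra of $W^J$ isomorphic to ${}_JN\otimes N_J$, and it is stable under the antipode of $W^J$. By \eqref{eq:group}, the double coset $AgA$ has $|A|^2$ elements. The $G$-grading then shows that the multiplication map $\ku A\otimes C_1\otimes\ku A\to C$ is bijective. For $u,v\in\ku A$ and $c\in C_1$,
\[
\Delta_H(ucv)=\bigl(\Phi\Delta(u)\bigr)\,\Delta^J(c)\,\bigl(\Delta(v)\Phi^{-1}\bigr).
\]
Hence $C\cong{}_\Phi(\ku A)\otimes C_1\otimes(\ku A)_\Phi$, a comatrix coalgebra by Lemma \ref{lem:twist}. The antipodes of $H$ and $W^J$ differ by conjugation by a unit of $\ku A$, so $C$ is $\Ss$-stable.

The subalgebra generated by $C$ contains $g$, $A=(Ag)g$ and $N_{12}=(N_{12}g)g$. By \eqref{eq:group} it contains $G$. Conjugating by $G$, it contains the copies of $B$ and $B'$ in all positions. Therefore it is $H$.

(iii) Let $P_s$ be the sum of the blocks of $P$ that are simple algebras. It is a $G$-stable direct factor of $P$, and it is nonzero by Lemma \ref{lem:P}(ii). By Maschke's theorem, $P_s\rtimes\ku G$ is a semisimple direct factor of the algebra $H$. Thus $H^*$ has a simple injective comodule, and Lemma \ref{lem:injective} applies.
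\epf

\subsection{Normal Hopf subalgebras}
The algebra map $\pi:H\to\ku G$, $\pi(xs)=\varepsilon(x)s$ for $x\in P$ and $s\in G$, is a Hopf algebra map both from $W$ to $\ku G$ and from $H$ to $(\ku G)^\Phi$. Let $L$ be a normal Hopf subalgebra of $H$. We distinguish two cases according to $\pi(L)$.

\begin{lemma}\label{lem:small}
If $\pi(L)=\ku$, then $L=\ku$.
\end{lemma}

\pf
\emph{Step 1: $L$ is contained in $P$ and is fixed pointwise by $A$.}
Take $x=\sum_sx_s\in L$, with $x_s\in Ps$. Since $\pi|_L=\varepsilon$, we have $(\id\otimes\pi)\Delta_H(x)=x\otimes1$ and $(\pi\otimes\id)\Delta_H(x)=1\otimes x$. Both $\id\otimes\pi$ and $\pi\otimes\id$ send $J$ to $1\otimes1$. So these equalities read
\begin{align*}
\sum_sx_s\otimes s&=\Phi^{-1}(x\otimes1)\Phi=\sum_{i,j}p_ixp_j\otimes b^{\,j-i},\\
\sum_ss\otimes x_s&=\Phi^{-1}(1\otimes x)\Phi=\sum_{i,j}a^{\,j-i}\otimes r_ixr_j .
\end{align*}
Thus $x_s=0$ unless $s\in\langle a\rangle\cap\langle b\rangle=1$, that is, $x\in P$. The terms with $s=1$ give $x=\sum_ip_ixp_i=\sum_ir_ixr_i$, so $x$ commutes with $a$ and $b$.

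\smallskip
\emph{Step 2: $L$ is fixed pointwise by the alternating group $G_0$ on $\{3,\dots,8\}$.}
By Step 1, $\Phi$ commutes with $L\otimes L$. Hence $\Delta_H=\Delta^J$ on $L$, and $L$ is a Hopf subalgebra of $P^J$. The ideal $HL^+=L^+H$ is $G$-graded. Its identity component
\[
I=PL^+=L^+P
\]
is therefore a $G$-stable ideal of $P$. By (F1), $L$ is normal in $P^J$ and consists of the coinvariants of $q:P^J\to P^J/I$.

The group $G_0$ fixes $J$, so it acts on $P^J$ by Hopf algebra automorphisms. These preserve $I$, and hence $L$. The kernel of the action of $G_0$ on $L$ contains $A$. As $G_0$ is simple, the action is trivial.

\smallskip
\emph{Step 3: $L$ is central in $P$.}
The element $(3\,5)(4\,6)\in G_0$ carries $D_3D_4$ to $D_5D_6$. By Step 2 and Lemma \ref{lem:P}(i),
\[
L\cap D_3D_4\subseteq D_3D_4\cap D_5D_6=\ku .
\]
So the restriction of $q$ to the Hopf subalgebra $D_3D_4$ has trivial coinvariants. By (F2), $I\cap D_3D_4=0$. Let $E$ be any of
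\[
D_1D_2,\qquad D_3D_4,\qquad D_5D_6,\qquad D_7D_8 .
\]
Since $I$ is $G$-stable, $I\cap E=0$, and consequently $L\cap E=\ku$.

These four subalgebras are the images of the tensor factors of $(D\otimes D)^J\otimes(D\otimes D)^{\otimes3}$. So they are normal Hopf subalgebras of $P^J$. For $x\in L$ and $y\in E$, form in $P^J$ the element
\[
[x,y]=x_{(1)}y_{(1)}\Ss(x_{(2)})\Ss(y_{(2)}).
\]
By normality it lies in $L\cap E$, so it equals $\varepsilon(x)\varepsilon(y)$. Then $xy=[x_{(1)},y_{(1)}]\,y_{(2)}x_{(2)}=yx$. The four subalgebras generate $P$, so $L$ is central.

\smallskip
\emph{Step 4: conclusion.}
Now $J$ commutes with $L\otimes L$, so $L$ is a central Hopf subalgebra of the untwisted $P$. By (F1), it consists of the coinvariants of $P\to P/I$ for the untwisted comultiplication. Hence it is stable under the whole group $G$. Since $G$ is simple and $A$ acts trivially on $L$, so does $G$. Lemma \ref{lem:P}(iii) gives $L=\ku$.
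\epf

\begin{lemma}\label{lem:large}
If $\pi(L)\ne\ku$, then $L=H$.
\end{lemma}

\pf
The Hopf ideal $I=HL^+$ of $H$ is also a Hopf ideal of $W$. Let $q:W\to Q=W/I$ be the projection. By hypothesis $\pi(I)$ is a nonzero Hopf ideal of $\ku G$. Since $G$ is simple, $\pi(I)=(\ku G)^+$. The Hopf subalgebra $q(P)$ is normal in $Q$, and
\[
Q/Q\,q(P)^+\cong\ku G/\pi(I)=\ku .
\]
By (F1), $q(P)=Q$.

It follows that each $q(D_i)$ is normal in $Q$. In particular, it is stable under conjugation by the group-like elements $q(s)$, $s\in G$. But this conjugation carries $q(D_i)$ onto $q(D_{s(i)})$. So all the $q(D_i)$ coincide. They also commute with each other and generate $Q$. Hence $Q$ is commutative, and therefore cosemisimple. Since $G$ is perfect, $q(s)=1$ for all $s\in G$. Twisting does not alter a commutative Hopf algebra, so $q$ is a Hopf algebra map from $H$ to $Q$ as well. By (F1), $H^{\co q}=L$.

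Let $(X,\rho)$ be the simple right $H$-comodule with coefficient coalgebra $C$. As a $Q$-comodule, $X$ is semisimple, and its coefficient coalgebra $q(C)$ contains $q(g)=1$. So $X$ has a nonzero $Q$-coinvariant vector $v$. By coassociativity, $\rho(v)\in X\otimes H^{\co q}=X\otimes L$. Thus $C\cap L\neq0$, and $C\subseteq L$ because $C$ is simple. As $C$ generates $H$, we get $L=H$.
\epf

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{prop:H} gives the embedding, (i) and (ii). The two forms of (ii) are equivalent because a Hopf ideal of $H$ lies in the Jacobson radical exactly when its annihilator in $H^*$ contains the coradical. Lemmas \ref{lem:small} and \ref{lem:large} give (iii).

For (iv), we have $\dim H\le|G|(\dim D)^8$ and $\dim D\le4n^4$. If $K$ is semisimple, then $B=K$ and $D$ is semisimple, by the Larson--Radford theorems and \cite[Corollary 10.3.13]{Mon}. Hence the algebras $P$ and $H=P\rtimes\ku G$ are semisimple.
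\end{proof}

\subsection{Consequences for the classification}
Let $\mathcal X$ be the class of Hopf algebras satisfying (i), (ii) and (iii) of Theorem \ref{th:main}. A member of $\mathcal X$ is not a proper extension, and both filtrations of \cite{AC} are trivial on it.

\begin{corollary}\label{cor:finite}
There is an assignment $K\mapsto\mathbf H(K)\in\mathcal X$, defined on all finite dimensional Hopf algebras, such that:
\begin{enumerate}
\item[(i)] $K$ is a Hopf subalgebra of $\mathbf H(K)$, and $\dim\mathbf H(K)$ is bounded by a polynomial in $\dim K$.
\item[(ii)] For each $H$, there are finitely many $K$, up to isomorphism, with $\mathbf H(K)\cong H$.
\end{enumerate}
\end{corollary}

\pf
Let $\widetilde K=C\oplus CC$ be the Hopf algebra attached to $K$ in the proof of Theorem \ref{th:first}(ii). Define $\mathbf H(K)$ by applying Theorem \ref{th:main} to $\widetilde K$. Then (i) is clear.

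A given $H$ has finitely many simple subcoalgebras, so there are finitely many possibilities for $\widetilde K$. Let $\chi$ be the character of $\widetilde K$ that equals $\varepsilon$ on $CC$ and $-\varepsilon$ on $C$. Then $CC$ is the set of fixed points of $(\id\otimes\chi)\Delta$. Since $\widetilde K$ has finitely many characters, there are finitely many possibilities for the Hopf algebra $E=CC$. Now $E\cong(K'\otimes K)^J\otimes K'\otimes K$, so $K$ is the image of an idempotent Hopf algebra endomorphism of $E$.

It remains to see that these images fall into finitely many isomorphism classes. The idempotent Hopf algebra endomorphisms form a Zariski closed subset $\mathcal I$ of $\End_\ku(E)$, on which the rank is locally constant. For $e\in\mathcal I$, let $\mathcal U_e$ be the set of those $f\in\mathcal I$ that have the same rank as $e$ and are injective on $e(E)$. This is an open neighbourhood of $e$. For $f\in\mathcal U_e$, the map $f:e(E)\to f(E)$ is an isomorphism of Hopf algebras. Finitely many of the $\mathcal U_e$ cover $\mathcal I$, which finishes the proof.
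\epf

\begin{corollary}\label{cor:tenth}
For some $m$, the class $\mathcal X$ contains infinitely many pairwise nonisomorphic Hopf algebras of dimension $m$.
\end{corollary}

\pf
For an odd prime $p$, there are infinitely many isomorphism classes of pointed Hopf algebras of dimension $p^4$ \cite{AS}. By Corollary \ref{cor:finite}, their images under $\mathbf H$ have bounded dimension and fall into infinitely many isomorphism classes.
\epf

\begin{remark}\label{rem:reduction}
A property that passes to Hopf subalgebras holds for all finite dimensional Hopf algebras as soon as it holds in $\mathcal X$. An example is the finiteness condition of \cite[Conjecture 2.18]{EO}: the algebra $\Ext^*_H(\ku,\ku)$ is finitely generated, and $\Ext^*_H(\ku,M)$ is a finitely generated module over it for every $H$-module $M$. Indeed, $H$ is free over a Hopf subalgebra $K$, so
\[
\Ext_K^*(\ku,M)\cong\Ext_H^*(\ku,\Hom_K(H,M))
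\]
as modules over $\Ext^*_H(\ku,\ku)$, for every $K$-module $M$.
\end{remark}

\begin{remark}
The Hopf algebra $H$ of Theorem \ref{th:main} is a twist of the extension $P\rtimes\ku G$. Our results thus concern the classification up to isomorphism. They leave open whether the Hopf algebras that remain simple and generated by their coradicals under all twists and cocycle deformations can be classified.
\end{remark}

We close with two questions that our method does not answer. The canonical twist requires a finite dimensional Hopf subalgebra, and the dimension of the generating coalgebra grows with that of $K$.

\begin{question}\label{q:cofrob}
Does every co-Frobenius Hopf algebra embed in a co-Frobenius Hopf algebra generated by its coradical?
\end{question}

\begin{question}
For fixed $d$, which Hopf algebras embed in a finite dimensional Hopf algebra generated by a simple subcoalgebra of dimension $d^2$?
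\end{question}

\end{document}
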